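\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title[A positivity gap and some birationality criteria]{A positivity gap and some birationality criteria over bases with finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tY}{\widetilde Y}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
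\DeclareMathOperator{\av}{av}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[subsection]
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{Rema}{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth projective variety with finite fundamental group. We show that the direct image on $Y$ of any relative adjoint bundle is the sum of a flat bundle and a sheaf whose minimal slope is at least $c$, where $c>0$ depends only on the polarized variety $Y$. The same bound holds for the sheaves $f_*\omega_{X/Y}^{\otimes m}$, $m\geq 2$, unless all of them are flat. For families of varieties of general type we deduce a birationality criterion for relative pluricanonical maps over general curve sections of $Y$, and a gap for the canonical volume. Neither constant depends on the volume of the fibre.
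\end{abstract}
\maketitle

\section{\bf Introduction}

All varieties are defined over $\bC$, and $\pi_1$ is the topological fundamental group.

The explicit study of pluricanonical maps rests on the positivity of the sheaves
$$\cF_m:=f_*\omega_{X/Y}^{\otimes m}$$
attached to a surjective morphism $f:X\to Y$ of smooth projective varieties. Two general results are known:
\begin{itemize}
\item[$\diamond$] $\cF_m$ is weakly positive (Fujita \cite{Fuj}, Kawamata \cite{Kaw82}, Viehweg \cite{Vie});
\item[$\diamond$] for a fibration, $\cF_m$ is the sum of a flat bundle and a generically ample sheaf (Catanese--Dettweiler \cite{CD}, Catanese--Kawamata \cite{CK}, Lombardi--Schnell \cite{LS}).
\end{itemize}
Neither result says \emph{how} positive the second summand is. Its degree is a positive integer, but its rank is unbounded, so its slope could be arbitrarily small.

On $\bP^1$ this difficulty does not arise. The birationality criteria of M.~Chen \cite{Chen} for 3-folds with $p_g>1$ make repeated use of that base, through the global generation of $\cF_m$ (see \cite[Section 2]{Chen}). The underlying fact is the following.
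\medskip

\noindent{\bf Theorem 0.} {\em If $Y=\bP^1$, then $\cF_m$ is the sum of a trivial bundle and a bundle all of whose quotients have slope $\geq 1$.}
\begin{proof} The bundle $\cF_m$ is nef and is a sum of line bundles.\end{proof}

The purpose of this paper is to show that the property of $\bP^1$ which produces such a gap is the finiteness of its fundamental group. No rational curve is needed. The situation can be summarized as follows.

\begin{center}
{\small
\begin{tabular}{c|c|c}
{\bf Base $Y$} & {\bf Slopes of the non-flat part} & {\bf Reference}\\
\hline\hline
$\bP^1$ & $\geq 1$ & Theorem 0\\
\hline
arbitrary & $>0$ & \cite{CD,CK,LS}\\
\hline
$q(Y)>0$ & no positive lower bound & Example A(1)\\
\hline
$\pi_1(Y)$ finite & $\geq c(Y,H)>0$ & Theorems \ref{m1}, \ref{m2}\\
\hline\hline
\end{tabular}}
\end{center}
\medskip

Let $k=\dim Y\geq 1$ and let $H$ be an ample and base point free divisor on $Y$. For a torsion free sheaf $\cE$ put $\deg\cE=(c_1(\cE)\cdot H^{k-1})$, and let $\mu_{\min}(\cE)$ be the least slope $\deg\cQ/\rk\cQ$ of a non-zero torsion free quotient $\cQ$. By an \emph{adjoint sheaf} on $Y$ we mean a sheaf
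$$\cE=f_*\big(\omega_{X/Y}\otimes L\otimes\cJ(h)\big),$$
where $f:X\to Y$ is a surjective morphism from a smooth projective variety, $L$ is a line bundle on $X$, and $h$ is a singular metric on $L$ with semipositive curvature and multiplier ideal $\cJ(h)$. The fibres of $f$ need not be connected. The sheaf $f_*\omega_{X/Y}$ is the first example.

\begin{thm}\label{m1}
Assume that $\pi_1(Y)$ is finite. There is a constant $c=c(Y,H)>0$ such that every adjoint sheaf on $Y$ has a decomposition
$$\cE=\cU\oplus\cA,$$
where $\cU$ is a vector bundle which becomes trivial on the universal cover $\tY$, and either $\cA=0$ or $\mu_{\min}(\cA)\geq c$.
\end{thm}

The constant does not depend on $X$, on $\dim X$, on $(L,h)$ or on the rank of $\cE$. The theorem applies, for instance, to K3 surfaces, to simply connected Calabi--Yau manifolds and to all smooth complete intersections of dimension $\geq 2$.

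Let $F$ be a general fibre of $f$. We say that $f$ is \emph{split} if $X\times_Y\tY$ is birational over $\tY$ to $\tY\times F$. A finite set $F$ is regarded as being of general type, with $\Vol(F)=\#F$.

\begin{thm}\label{m2}
Assume that $\pi_1(Y)$ is finite, and let $f:X\to Y$ be a surjective morphism from a smooth projective variety. With the same constant $c$, one of the following holds:
\begin{itemize}
\item[(1)] every $\cF_m$, $m\geq 1$, becomes trivial on $\tY$;
\item[(2)] $\mu_{\min}(\cF_m)\geq c$ for every $m\geq 2$ with $\cF_m\neq 0$.
\end{itemize}
When $F$ is of general type, (1) holds if and only if $f$ is split.
\end{thm}

The next examples show that both hypotheses of Theorem \ref{m1} matter.
\medskip

\noindent{\bf Example A.} (1) Suppose $q(Y)>0$. Let $\alpha:Y\to A$ be the Albanese map and $\Theta$ an ample line bundle on $A$. Let $f:X\to Y$ be the \'etale cover induced by multiplication by $N$ on $A$, and let $L$ be the pull-back of $\Theta$ under the induced map $X\to A$. Then $f^*f_*L$ is a sum of line bundles numerically equivalent to $N^{-2}f^*\alpha^*\Theta$. So the adjoint sheaf $f_*L$ is semistable of slope $N^{-2}(\alpha^*\Theta\cdot H^{k-1})$. This is positive and tends to $0$.

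(2) Semipositivity of the curvature of $\cE$ is not enough. On $\bP^2$ let $M_N$ be the kernel of $H^0(\OO(N))\otimes\OO\to\OO(N)$. The bundle $M_N^\vee$ is globally generated, has no trivial summand, and has slope $\frac{2}{N+3}$.
\bigskip

We turn to pluricanonical maps. By Hacon--McKernan, Takayama and Tsuji \cite{HM,Tak,Tsu}, there is an integer $m_d\geq 2$ such that $|m_dK_F|$ is birational for every $d$-dimensional $F$ of general type. One may take $m_0=2$, $m_1=3$ and $m_2=5$. A \emph{general curve section} $C\subset Y$ is an intersection of $k-1$ general members of $|H|$. We write $b=g(C)$ and $X_C=f^{-1}(C)$.

\begin{thm}\label{m3}
Assume that $\pi_1(Y)$ is finite and that $F$ is of general type and of dimension $d\geq 0$. Let $C$ be a general curve section.
\begin{itemize}
\item[(1)] Let $m>1+\big(d+1+\frac{2b}{c}\big)m_d$. Then $|mK_{X_C/C}|$ gives a birational map if and only if $f$ is not split.
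\item[(2)] If $f$ is not split, then $\Vol(K_{X_C/C})\geq \frac{c}{3m_d}\Vol(F)$.
\end{itemize}
\end{thm}

Thus the relative canonical volume of a non-split family bounds the volume of its fibre linearly.

For $n=\dim X$, Kawamata \cite{Kaw07} proved $\Vol(X)\geq\binom nk\Vol(Y)\Vol(F)$ for fibrations whose base and fibre are of general type. The equality case was studied by Choi--Jung--Park--Won \cite{CJPW}. In our situation the ratio of the two sides is either $1$ or bounded away from $1$.

\begin{thm}\label{m4}
\begin{itemize}
\item[(1)] Assume that $\pi_1(Y)$ is finite and $K_Y$ is ample. For each $n$ there is $\gamma=\gamma(Y,n)>0$ with the following property. If $\dim X=n$, $F$ is of general type and $f$ is not split, then
$$\Vol(X)\geq\Big(\binom nk K_Y^k+\gamma\Big)\Vol(F).$$
\item[(2)] Assume that $Y$ is simply connected. Every generically finite $f:X\to Y$ satisfies
$$(K_{X/Y}\cdot f^*H^{k-1})\geq 2c\,(\deg f-1).$$
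\end{itemize}
\end{thm}

For example, let a 3-fold $X$ be fibred by curves of genus $g\geq 2$ over a simply connected surface $Y$ with $K_Y$ ample. Then $X$ is birational to a product, or $\Vol(X)\geq(6K_Y^2+2\gamma)(g-1)$. Part (2) is a geometric analogue of Minkowski's bound for discriminants.

No such statements hold over a curve of genus $2$.
\medskip

\noindent{\bf Example B.} Let $E$ be an elliptic curve, $\Theta=E\times 0+0\times E$, and $S\to E\times E$ a double cover branched along a smooth member of $|2\Theta|$. Then $K_S$ is ample and $K_S^2=4$. Fix a double cover $C\to E$ with $g(C)=2$. Map $S$ to $E$ by $(x,y)\mapsto x+Ny+e$, with $e\in E$ general, and put $X=S\times_EC$. The fibre $F$ of $X\to C$ has $\Vol(F)=(K_S\cdot F)=2(N^2+1)$, and $K_{X/C}$ is the pull-back of $K_S$. Hence
$$K_{X/C}^2=8,\qquad \Vol(X)=2\Vol(C)\Vol(F)+8.$$
If $2m\leq N^2$, then $((mK_S-F)\cdot K_S)<0$, so the map given by $|mK_{X/C}|$ factors through the double cover $X\to S$.

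\begin{Rema}
Our constant $c$ is not explicit. We do not decide the cases of small volume left open in \cite{Chen}; the results above concern the positivity on which that method is built.
\end{Rema}

The proof of Theorem \ref{m1} has three ingredients.
\begin{itemize}
\item[$\diamond$] Cao--P\u{a}un \cite{CP} proved that an adjoint sheaf of degree $0$ is flat. Hacon--Popa--Schnell \cite{HPS} reproved this by playing the sharp Ohsawa--Takegoshi theorem against the determinant of a frame. We make their argument quantitative. A quotient of degree $\delta$ has local holomorphic frames which are unitary up to a squared Hilbert--Schmidt error $O(\delta)$, whatever its rank.
\item[$\diamond$] Two such frames differ by a constant unitary matrix, up to the same error. On a simply connected base these matrices can be removed, as in the theory of almost flat bundles (cf.\ \cite{CGM}).
\item[$\diamond$] The resulting global frame is only approximately holomorphic. We multiply it by adjoint forms, solve a $\dbar$-equation and count sections on a curve. When the rank is large compared with $\delta$, Riemann--Roch then produces an \emph{exact} trivial quotient.
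\end{itemize}
\medskip

The following symbols will be used:
\smallskip

{\small
\noindent ``$\sim_\bQ$'' and ``$\equiv$'' stand for $\bQ$-linear and numerical equivalence;

\noindent ``$x\lesssim y$'' means $x\leq\kappa y$ for a constant $\kappa$ depending only on $(Y,H)$;

\noindent ``$\|\cdot\|$'' is the Hilbert--Schmidt norm, not normalized by the rank.}

\section{\bf Notation, known facts and some lemmas}

\subsection{\bf Fixed notation}\label{set}\

Fix a Hermitian metric on $\OO(H)$ with positive curvature form $\omega$. Integrals over open subsets of $Y$ are taken with respect to the volume form of $\omega$.

For a Euclidean ball $B=B(y,R)$ in a coordinate chart, $\av_B v$ is the mean of $v$ for the Lebesgue measure. If $v$ is plurisubharmonic (psh) and integrable on $B$, put
$$J_B(v):=\av_B v-v(y)\geq 0.$$
This number does not change when a pluriharmonic function is added to $v$.

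For a general curve section $C$, the variety $X_C$ is smooth and connected by Bertini's theorems, and $\omega_{X_C/C}=\omega_{X/Y}|_{X_C}$. For fixed $m$ and general $C$ one has
\begin{equation}\label{bc}
\cF_m|_C\cong f_*\omega_{X_C/C}^{\otimes m}.
\end{equation}
Indeed, a general member of $|H|$ contains no associated point of $R^1f_*\omega_{X/Y}^{\otimes m}$, and one cuts by one member at a time.

\subsection{\bf Technical preparation}\

Let $\cE=f_*(\omega_{X/Y}\otimes L\otimes\cJ(h))$ be an adjoint sheaf. It is torsion free. Integration along the fibres gives it a measurable Hermitian metric, which is finite and positive definite almost everywhere. The following properties are due to Berndtsson--P\u{a}un \cite{BP}, P\u{a}un--Takayama \cite{PT}, Raufi \cite{Rau} and Hacon--Popa--Schnell \cite{HPS}. All of them can be found in \cite{HPS}.

\begin{fact}\label{metric}
(1) Let $\cQ$ be a torsion free quotient of $\cE$, with the quotient metric. The induced metric on the line bundle $\det\cQ$ has psh local weights. In particular $\deg\cQ\geq 0$.

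(2) (Minimal extension property.) For almost every $y\in Y$, every coordinate ball $B$ centred at $y$ and every unit vector $e\in\cE_y$, there is $s\in H^0(B,\cE)$ with $s(y)=e$ and $\av_B|s|^2\leq 1$. Here $\cE_y$ denotes the fibre.

(3) Every non-zero morphism $\cE\to\OO_Y$ is split surjective.

(4) If $\cF_m\neq 0$, then $\cF_m$ contains an adjoint sheaf of the same rank.
\end{fact}

In (4) one takes $L=\omega_{X/Y}^{\otimes(m-1)}$ with the Narasimhan--Simha metric. This is usually stated for connected fibres. In general, blow up $X$ so that $f$ factors as $X\to Y'\to Y$, with $Y'$ a smooth model of the Stein factorization. This does not change $\cF_m$. Then multiply the metric on $\omega_{X/Y'}$ by the one defined by the effective divisor $K_{Y'/Y}$, which misses the general fibre.

\begin{fact}[Fujino--Matsumura {\cite[Theorem D, Corollary 1.7]{FM}}]\label{van}
One has $H^i(Y,\cE\otimes\OO(K_Y+jH))=0$ for $i,j>0$. The sheaf $\cE\otimes\OO(K_Y+(k+1)H)$ is globally generated.
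\end{fact}

By a \emph{smooth section} of $\cE$ we mean a finite sum $\sum\chi_is_i$, where $s_i$ is a holomorphic section over an open set and $\chi_i$ is a smooth function with compact support in that set.

\begin{lem}\label{hor}
Assume $k\geq 2$ and put $A=(k-1)H$. For every smooth section $s$ of $\cE\otimes\OO(K_Y+A)$ there is a global holomorphic section $T$ with
$$\int_Y|T-s|^2\lesssim\int_Y|\dbar s|^2.$$
\end{lem}
\begin{proof}
We use Demailly's estimate \cite[Th\'eor\`eme 5.1]{Dem}. Let a line bundle on the projective manifold $X$ have a singular metric with curvature $\geq\beta$, where $\beta\geq 0$ is smooth. Then every $\dbar$-closed $(n,1)$-form $v$ with $\int|v|^2_\beta<\infty$ is of the form $\dbar w$ with $\int|w|^2\leq\int|v|_\beta^2$.

View $s$ as an $(n,0)$-form on $X$ with values in $L\otimes f^*A$, and take $v=\dbar s$ and $\beta=(k-1)f^*\omega$. If $\theta_1,\dots,\theta_k$ is a local unitary coframe on $Y$, then $v=\sum f^*\bar\theta_j\wedge w_j$, where the $w_j$ are the components of $\dbar s$ on $Y$. The Cauchy--Schwarz inequality gives $|v|^2_\beta\lesssim\sum|w_j|^2$. So $\int_X|v|^2_\beta\lesssim\int_Y|\dbar s|^2$ by Fubini's theorem. The form $T=s-w$ is holomorphic and square integrable for $h$. Hence it is a section of $\cE\otimes\OO(K_Y+A)$.
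\end{proof}

\subsection{\bf Three more lemmas}\

\begin{lem}\label{jensen}
Let $v$ be a psh function, integrable on the balls considered.
\begin{itemize}
\item[(i)] If $R'<R$, then $\int_{B(y,R')}\Delta v\leq\kappa(k,R,R')\,J_{B(y,R)}(v)$.
\item[(ii)] $\int_{B(p,\rho)}J_{B(y,R)}(v)\,dy\leq\kappa(k,R)\int_{B(p,\rho+R)}\Delta v$.
\end{itemize}
\end{lem}
\begin{proof}
Jensen's formula reads $J_{B(y,R)}(v)=\int\Gamma_R(z-y)\,\Delta v(z)$. The kernel $\Gamma_R\geq 0$ is integrable, vanishes outside $B(0,R)$, and has a positive lower bound on every smaller ball. This gives (i), and (ii) follows by Fubini's theorem.
\end{proof}

\begin{lem}\label{lef}
Let $\cE$ be an adjoint sheaf and $V=\Hom(\cE,\OO_Y)$. Let $\cA$ be the kernel of the evaluation map $\cE\to V^*\otimes\OO_Y$. Then
\begin{itemize}
\item[(i)] $H^0(\cE)\to V^*$ is surjective, so that $\cE\cong(V^*\otimes\OO_Y)\oplus\cA$;
\item[(ii)] $\Hom(\cA|_C,\OO_C)=0$ for a general curve section $C$.
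\end{itemize}
\end{lem}
\begin{proof}
By Fact \ref{metric}(3), no non-zero element of $V$ kills $H^0(\cE)$. This is (i).

Let $Y=Y_k\supset\dots\supset Y_1=C$ be cut out successively by general members of $|H|$, and put $\cE_l=\cE|_{Y_l}\otimes\omega_{Y_l}$. There are exact sequences
$$0\to\cE_l(jH)\to\cE_l((j+1)H)\to\cE_{l-1}(jH)\to 0.$$
Fact \ref{van} and descending induction on $l$ give $H^i(\cE_l(jH))=0$ for $i,j>0$. Taking $j=0$, we get $H^{l-1}(\cE_{l-1})\cong H^l(\cE_l)$ for $l\geq 2$. By Serre duality, $\dim\Hom(\cE|_C,\OO_C)=\dim V$. The summand $V^*\otimes\OO_C$ accounts for this whole dimension, whence (ii).
\end{proof}

The last lemma is a form of a standard argument of Esnault--Viehweg \cite{EV}.

\begin{lem}\label{curve}
Let $f:W\to C$ be a surjective morphism from a smooth projective variety to a smooth curve of genus $b$, with general fibre $F$. Put $\cG_m=f_*\omega_{W/C}^{\otimes m}$. Suppose that some $\cG_\nu$ has slope $\mu>0$. Then
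\begin{itemize}
\item[(i)] $K_{W/C}-tF$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor for every rational $t<\mu/\nu$;
\item[(ii)] $\Hom(\cG_m,\OO_C)=0$ for all $m\geq 2$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $\cG\subset\cG_\nu$ be a semistable subbundle of slope $\geq\mu$, and let $p=f(F)$. For $a$ large and divisible, $(\Sym^a\cG)(-a\nu t\,p)$ is semistable of slope $>2b-1$, hence globally generated. The multiplication map $\Sym^a\cG\to\cG_{a\nu}$ is not zero. Therefore $|a\nu(K_{W/C}-tF)|\neq\emptyset$.

(ii) Assume $\cG_m\neq 0$. After blowing up $W$, write $mK_{W/C}\sim M+Z$, where $\OO(M)$ is the image of $f^*\cG_m$ and $Z\geq 0$. By (i), $K_{W/C}\sim_\bQ D+tF$ with $D\geq 0$ and $t>0$. We may assume that $Z+D$ has simple normal crossing support. The bundle $\cG_m$ is nef \cite{Vie}, so $M+\eps F$ is semiample for every rational $\eps>0$.

Take a small rational $\eta>0$, and put $\theta=(m-1-\eta)/m$ and $Z'=\theta Z+\eta D$. Then $\rdown{Z'}\leq Z$, and
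$$(m-1)K_{W/C}-\rdown{Z'}\sim_\bQ\{Z'\}+\big(\theta M+\tfrac{\eta t}{2}F\big)+\tfrac{\eta t}{2}F.$$
The right hand side is $\bQ$-linearly equivalent to a klt boundary plus the pull-back of an ample $\bQ$-divisor on $C$. Koll\'ar's vanishing theorem \cite[Theorem 10.19]{Kol} gives
$$H^1\big(C,\omega_C\otimes f_*\OO(mK_{W/C}-\rdown{Z'})\big)=0.$$
The direct image here is $\cG_m$, because $0\leq\rdown{Z'}\leq Z$. Serre duality finishes the proof.
\end{proof}

\section{\bf Proof of Theorem \ref{m1} (Part 1)}

In this section $\cE$ is an adjoint sheaf and $\cQ$ is a torsion free quotient of $\cE$, of rank $r\geq 1$ and degree $\delta$. No constant will depend on $\cE$, $\cQ$ or $r$.

At almost every point $y$ we identify $\cQ_y$ with the orthogonal complement of the kernel of $\cE_y\to\cQ_y$. A \emph{unitary frame} is a measurable family of isometries $u(y):\bC^r\to\cQ_y\subset\cE_y$.

\subsection{\bf Local frames}\label{local}\

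Let $t=(t^1,\dots,t^r)$ be local holomorphic sections of $\cE$, viewed as a family of linear maps $\bC^r\to\cE_y$. Let $\bar t$ be their image in $\cQ$, and let $G_t$ be the Gram matrix of $\bar t$. Choose a local generator $e$ of $\det\cQ$ and write
$$|e|^2=\exp(-\varphi),\qquad \ell_t=\log\big|(\bar t^1\wedge\dots\wedge\bar t^r)/e\big|^2 .$$
We only consider those $t$ with $\ell_t\not\equiv-\infty$. Both $\varphi$ and $\ell_t$ are psh, and $\log\det G_t=\ell_t-\varphi$ almost everywhere. The curvature current of $\det\cQ$ is positive and has degree $\delta$. So the mass of $\Delta\varphi$ on a fixed compact subset of a fixed chart is $\lesssim\delta$. Define the \emph{defect}
\begin{equation}\label{psi}
\psi(t):=\|t\|^2-r-\log\det G_t=\|t\|^2-r-\ell_t+\varphi .
\end{equation}
Neither $\psi(t)$ nor $\ell_t$ changes when $t$ is replaced by $ta$ with $a\in U(r)$.

\begin{claim}\label{c1}
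There is a unitary frame $u_t$ with $\|t-u_t\|^2\leq\psi(t)$ almost everywhere. In particular $\psi(t)\geq 0$.
\end{claim}
\begin{proof}
Take $u_t=\bar t\,G_t^{-1/2}$. Let $\lambda_1,\dots,\lambda_r$ be the eigenvalues of $G_t$. Then
\begin{align*}
\|t-u_t\|^2&=\|t\|^2-\|\bar t\|^2+\textstyle\sum(\sqrt{\lambda_j}-1)^2,\\
\psi(t)&=\|t\|^2-\|\bar t\|^2+\textstyle\sum(\lambda_j-1-\log\lambda_j).
\end{align*}
The difference is $2\sum(\sqrt{\lambda_j}-1-\log\sqrt{\lambda_j})\geq 0$.
\end{proof}

Fix finitely many charts of $Y$, indexed by $\alpha$, each with image $B(0,6)$, such that the balls $B(0,1)$ cover $Y$. Let $W_\alpha\subset Y$ be the ball $B(0,2)$ of the chart $\alpha$.

\begin{claim}\label{c2}
For each $\alpha$ there is $t_\alpha\in H^0(W_\alpha,\cE)^{r}$ with
$$\int_{W_\alpha}\psi(t_\alpha)\lesssim\delta,\qquad\int_{W_\alpha}\Delta\ell_{t_\alpha}\lesssim\delta.$$
\end{claim}
\begin{proof}
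By Lemma \ref{jensen}(ii), $J_{B(y,4)}(\varphi)\lesssim\delta$ for all $y$ in a subset of $B(0,1)$ of positive measure. Choose such a point $y$ outside the null sets met above, and put $B=B(y,4)$. Extend an orthonormal basis of $\cQ_y\subset\cE_y$ by Fact \ref{metric}(2). We get $t\in H^0(B,\cE)^r$ with $\av_B\|t\|^2\leq r$ and $\ell_t(y)=\varphi(y)$. The function $\ell_t$ is integrable on $B$, since it is finite at $y$ and is at most $\|t\|^2+\varphi$. Averaging \eqref{psi} gives
$$\av_B\psi(t)+J_B(\ell_t)\leq J_B(\varphi)\lesssim\delta .$$
Both terms on the left are non-negative. Since $W_\alpha\subset B(y,3)$, the claim follows from Lemma \ref{jensen}(i).
\end{proof}

The next claim compares two frames.

\begin{claim}\label{c3}
Let $t$ and $t'$ be defined near the closure of a coordinate ball $B$ with centre $y$. Assume that $\cQ$ is locally free at $y$ and that $\bar t(y)$, $\bar t'(y)$ are bases of $\cQ_y$. Then there is $a\in U(r)$ with
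$$\av_B\|t-t'a\|^2\leq 2\big(\av_B\psi(t)+\av_B\psi(t')+J_B(\ell_t)+J_B(\ell_{t'})\big).$$
\end{claim}
\begin{proof}
By polar decomposition we can choose $a$ such that $\bar t'(y)a=\bar t(y)P$, with $P$ a positive definite Hermitian matrix. Replace $t'$ by $t'a$, and put $s=\frac12(t+t')$. Since $\det\frac{1+P}{2}\geq(\det P)^{1/2}$, we have
$$\av_B\ell_s\geq\ell_s(y)\geq\tfrac12\big(\ell_t(y)+\ell_{t'}(y)\big).$$
The parallelogram law and \eqref{psi} give
$$\tfrac14\|t-t'\|^2=\tfrac12\big(\psi(t)+\psi(t')\big)-\psi(s)+\tfrac12(\ell_t+\ell_{t'})-\ell_s .$$
Now average over $B$ and use $\psi(s)\geq 0$.
\end{proof}

\subsection{\bf Gluing on a simply connected base}\label{glue}\

Fix a finite cover $\{U_i\}$ of $Y$ by small geodesically convex open sets. Its nerve is homotopy equivalent to $Y$. For each $i$ choose a chart $\alpha(i)$ whose unit ball meets $U_i$. If the $U_i$ are small enough, then $U_i$ lies in a ball $B(p_i,\rho_i)$ of the chart $\alpha(i)$ such that
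$$B(p_i,3\rho_i)\Subset W_{\alpha(j)}\quad\text{whenever } U_{ij}:=U_i\cap U_j\neq\emptyset .$$
These choices depend only on $Y$. Put $t_i=t_{\alpha(i)}$ and $u_i=u_{t_i}$. Claims \ref{c1} and \ref{c2} give
\begin{equation}\label{tu}
\int_{U_i}\|t_i-u_i\|^2\lesssim\delta .
\end{equation}

\begin{claim}\label{c4}
There are matrices $a_{ij}=a_{ji}^{-1}\in U(r)$, for $U_{ij}\neq\emptyset$, such that
$$\int_{U_{ij}}\|u_ia_{ij}-u_j\|^2\lesssim\delta .$$
Moreover $\|a_{ij}a_{jl}a_{li}-1\|^2\lesssim\delta$ whenever $U_i\cap U_j\cap U_l\neq\emptyset$.
\end{claim}
\begin{proof}
Let $i<j$. The masses of a positive $(1,1)$-current computed in two of our charts are comparable. So Claim \ref{c2} bounds the masses of $\Delta\ell_{t_i}$ and $\Delta\ell_{t_j}$ on $B(p_i,3\rho_i)$. By Lemma \ref{jensen}(ii), for all $y$ in a subset of $B(p_i,\rho_i)$ of positive measure, the ball $B=B(y,2\rho_i)$ satisfies $J_B(\ell_{t_i})+J_B(\ell_{t_j})\lesssim\delta$. Choose $y$ such that Claim \ref{c3} applies. As $U_i\subset B$, we obtain $a_{ij}$ with $\int_{U_{ij}}\|t_ia_{ij}-t_j\|^2\lesssim\delta$. The first assertion follows from \eqref{tu}.

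Since $u_i$ is an isometry, at almost every point of $U_i\cap U_j\cap U_l$ we have
\begin{align*}
\|a_{ij}a_{jl}a_{li}-1\|&=\|u_ia_{ij}a_{jl}a_{li}-u_i\|\\
&\leq\|u_ia_{ij}-u_j\|+\|u_ja_{jl}-u_l\|+\|u_la_{li}-u_i\|.
\end{align*}
Square this and integrate over the fixed open set $U_i\cap U_j\cap U_l$.
\end{proof}

\begin{claim}\label{c5}
Assume $\pi_1(Y)=1$. After multiplying each $t_i$ by a constant unitary matrix, one has $\int_{U_{ij}}\|t_i-t_j\|^2\lesssim\delta$ for all $i,j$.
\end{claim}
\begin{proof}
Fix a maximal tree in the nerve. Multiplying the $t_i$ and $u_i$ by constant unitary matrices, we may assume $a_{ij}=1$ on the edges of the tree. The group $\pi_1(Y)$ is the free group on the remaining edges modulo the boundaries of the triangles. It is trivial, so each edge is, in this free group, a product of at most $N$ conjugates of such boundaries and their inverses. The number $N$ depends only on the nerve.

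The distance $\|a-a'\|$ on $U(r)$ is invariant under left and right multiplication. Claim \ref{c4} therefore gives $\|a_{ij}-1\|\lesssim N\sqrt\delta$. Hence $\int_{U_{ij}}\|u_i-u_j\|^2\lesssim\delta$, and we conclude by \eqref{tu}.
\end{proof}

This leads to the following statement.

\begin{thm}\label{frame}
Assume $\pi_1(Y)=1$. There are an $r$-tuple $\vartheta$ of smooth sections of $\cE$ and a unitary frame $u$, both defined on all of $Y$, such that
$$\int_Y\|\vartheta-u\|^2+\int_Y\|\dbar\vartheta\|^2\lesssim\delta .$$
\end{thm}
\begin{proof}
Fix a partition of unity $\{\chi_i\}$ subordinate to $\{U_i\}$, and put $\vartheta=\sum\chi_it_i$. Put $u(y)=u_j(y)$, where $j$ is the least index with $y\in U_j$. On $U_j$ we have
$$\vartheta-t_j=\sum_i\chi_i(t_i-t_j),\qquad\dbar\vartheta=\sum_i\dbar\chi_i\otimes(t_i-t_j).$$
Apply Claim \ref{c5} and \eqref{tu}.
\end{proof}

\section{\bf Proof of Theorem \ref{m1} (Part 2)}

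\subsection{\bf Sections on a general curve}\label{sec}\

Assume $\pi_1(Y)=1$, and keep $\cE$, $\cQ$, $r$ and $\delta$ as above.

\begin{claim}\label{c6}
For a general curve section $C$ one has
$$br-h^0(C,\omega_C\otimes\cQ|_C)\lesssim\delta .$$
\end{claim}
\begin{proof}
There is nothing to prove if $b=0$. So let $b>0$. Then $k\geq 2$, since $Y$ is simply connected. Put $A=(k-1)H$, so that $\OO(K_Y+A)|_C\cong\omega_C$.

We first make some choices which depend only on $(Y,H)$. Fix a general curve section $C_0$. The map $H^0(Y,K_Y+A)\to H^0(C_0,\omega_{C_0})$ is surjective. This follows from Kodaira vanishing and from the regularity of a surface section of $Y$. So we can fix sections $\sigma_1,\dots,\sigma_b\in H^0(Y,K_Y+A)$ and points $y^0_1,\dots,y^0_b\in C_0$ such that the matrix $(\sigma_\nu(y^0_\mu))$ is invertible.

Let $\cP$ be the space of tuples $(H_1,\dots,H_{k-1},y_1,\dots,y_b)$, where the $H_i\in|H|$ meet transversally along a curve $C$ and $y_1,\dots,y_b\in C$. It is smooth. Each projection $y_\mu:\cP\to Y$ is a submersion, because $|H|$ is base point free. Fix a relatively compact neighbourhood $\cP_0$ of the tuple just chosen, on whose closure $(\sigma_\nu(y_\mu))$ stays invertible. Fix also a smooth volume form on $\cP$. Then
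\begin{equation}\label{push}
\int_{\cP_0}v(y_\mu)\lesssim\int_Yv\qquad\text{for every measurable } v\geq 0 .
\end{equation}

Now apply Lemma \ref{hor} to the $r$ components of $\sigma_\nu\vartheta$, and add the estimates. By Theorem \ref{frame} we get $T_\nu\in H^0(Y,\cE\otimes\OO(K_Y+A))^r$ with $\int_Y\|T_\nu-\sigma_\nu u\|^2\lesssim\delta$. The same bound holds for the image $\bar T_\nu$ in $\cQ\otimes\OO(K_Y+A)$. By \eqref{push},
\begin{equation}\label{eval}
\sum_{\mu,\nu}\|\bar T_\nu(y_\mu)-\sigma_\nu(y_\mu)u(y_\mu)\|^2\lesssim\delta
\end{equation}
on a subset of $\cP_0$ of positive measure. Choose a point of this subset such that each $u(y_\mu)$ is an isometry, $\cQ$ is locally free along $C$, and $h^0(\omega_C\otimes\cQ|_C)$ takes its generic value.

Define linear maps $\Phi,\Phi_0:(\bC^r)^b\to\bigoplus_\mu(\cQ\otimes\OO(K_Y+A))_{y_\mu}$ by
$$\Phi(e)=\Big(\sum_\nu\bar T_\nu(y_\mu)e_\nu\Big)_\mu,\qquad\Phi_0(e)=\Big(\sum_\nu\sigma_\nu(y_\mu)u(y_\mu)e_\nu\Big)_\mu .$$
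Up to an isometry, $\Phi_0$ is the tensor product of the matrix $(\sigma_\nu(y_\mu))$ with the identity of $\bC^r$. Hence $|e|\lesssim|\Phi_0(e)|$. Summing over an orthonormal basis of $\ker\Phi$ and using \eqref{eval}, we find
$$\dim\ker\Phi\lesssim\|\Phi-\Phi_0\|^2\lesssim\delta .$$
The map $\Phi$ factors through $H^0(C,\omega_C\otimes\cQ|_C)$, so the claim follows.
\end{proof}

\begin{thm}\label{key}
Assume $\pi_1(Y)=1$. There is a constant $\Lambda=\Lambda(Y,H)\geq 1$ with the following property. Let $\cE\to\cQ'$ be a generically surjective morphism from an adjoint sheaf to a non-zero torsion free sheaf. Then, for a general curve section $C$,
$$\dim\Hom(\cQ'|_C,\OO_C)\geq\rk\cQ'-\Lambda\deg\cQ' .$$
\end{thm}
\begin{proof}
Let $\cQ\subset\cQ'$ be the image of $\cE$. The two sheaves have the same rank $r$, and $0\leq\deg\cQ\leq\deg\cQ'$. By Claim \ref{c6} there is $\kappa=\kappa(Y,H)\geq 0$ with $h^0(\omega_C\otimes\cQ'|_C)\geq br-\kappa\deg\cQ'$. Riemann--Roch and Serre duality give
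$$h^0(\omega_C\otimes\cQ'|_C)=\deg\cQ'+r(b-1)+\dim\Hom(\cQ'|_C,\OO_C).$$
Take $\Lambda=\kappa+1$.
\end{proof}

\subsection{\bf End of the proof}\

Now let $G=\pi_1(Y)$ be finite, and let $\pi:\tY\to Y$ be the universal cover. The divisor $\pi^*H$ is ample and base point free. Put
\begin{equation}\label{defc}
\Lambda=\Lambda(\tY,\pi^*H),\qquad c=\frac{1}{|G|\,\Lambda}.
\end{equation}

Suppose first that $G=1$. Lemma \ref{lef} gives $\cE=(V^*\otimes\OO_Y)\oplus\cA$. Let $\cQ\neq 0$ be a torsion free quotient of $\cA$. It is also a quotient of $\cE$, and $\Hom(\cQ|_C,\OO_C)=0$ by Lemma \ref{lef}(ii). Theorem \ref{key} gives $\rk\cQ\leq\Lambda\deg\cQ$. Thus $\mu_{\min}(\cA)\geq 1/\Lambda$.

In general, $\pi^*\cE$ is a direct sum of adjoint sheaves on $\tY$, one for each component of $X\times_Y\tY$. Put $V=\Hom(\pi^*\cE,\OO_{\tY})$. The surjection $H^0(\pi^*\cE)\to V^*$ is $G$-equivariant, so it has an equivariant section. The resulting decomposition $\pi^*\cE=(V^*\otimes\OO_{\tY})\oplus\widetilde\cA$ descends to $\cE=\cU\oplus\cA$. By the first case, $\widetilde\cA=0$ or $\mu_{\min}(\widetilde\cA)\geq 1/\Lambda$. Pulling back multiplies degrees by $|G|$. Hence $\cA=0$ or $\mu_{\min}(\cA)\geq c$, and Theorem \ref{m1} is proved.

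\section{\bf Characterizing the birationality of $|mK_{X_C/C}|$}

From now on $\pi_1(Y)$ is finite and $c$ is given by \eqref{defc}.

\subsection{\bf Pluricanonical direct images}\

We prove Theorem \ref{m2}. The group $G$ permutes the components of $X\times_Y\tY$ transitively and preserves $\pi^*H$. So we may replace $Y$ by $\tY$ and $X$ by one component. In this subsection, then, $Y$ is simply connected and $c=1/\Lambda$. Note that $\deg\cF_m\geq 0$ by Fact \ref{metric}(1) and (4).

\begin{claim}\label{c7}
If $\deg\cF_m=0$, then $\cF_m$ is trivial.
\end{claim}
\begin{proof}
Let $\cE\subset\cF_m$ be an adjoint sheaf of the same rank. Then $\deg\cE=0$, so $\cE$ is trivial by Theorem \ref{m1}, and $\cE=\cF_m$ in codimension one. Hence $\cE\subset\cF_m\subset\cF_m^{\vee\vee}=\cE$.
\end{proof}

\begin{claim}\label{c8}
If $\deg\cF_\nu>0$ for some $\nu$, then $\mu_{\min}(\cF_m)\geq c$ for every $m\geq 2$ with $\cF_m\neq 0$.
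\end{claim}
\begin{proof}
By \eqref{bc} and Lemma \ref{curve}(ii), $\Hom(\cF_m|_C,\OO_C)=0$ for general $C$. The same then holds for every non-zero torsion free quotient $\cQ'$ of $\cF_m$. By Fact \ref{metric}(4), Theorem \ref{key} applies to $\cQ'$. It gives $\rk\cQ'\leq\Lambda\deg\cQ'$.
\end{proof}

\begin{claim}\label{c9}
Let $F$ be of general type. Then all $\cF_m$ are trivial if and only if $f$ is split.
\end{claim}
\begin{proof}
The sheaves $\cF_m$ are birational invariants of $X$ over $Y$, and they are trivial for a product. Conversely, suppose that all of them are trivial, and take $m=m_d$. The map $X\dashrightarrow\bP(\cF_m)$ is birational onto its image. This image is defined by the kernels of the maps $\Sym^j\cF_m\to\cF_{jm}$. These are maps between trivial bundles on a projective variety, so they are constant. Hence the image is a product.
\end{proof}

These three claims give Theorem \ref{m2}.

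\subsection{\bf Relative pluricanonical maps}\label{rel}\

We prove Theorem \ref{m3}. Write $W=X_C$.

Suppose that $f$ is split. After an \'etale base change $C'\to C$, the variety $W$ becomes birational over $C'$ to $C'\times F$. There every relative pluricanonical form comes from $F$. So no system $|mK_{W/C}|$ is birational.

For the rest of this subsection $f$ is not split. Put $\tau=c/m_d$. By Theorem \ref{m2}, the slope of $\cF_{m_d}$ is at least $c$. So \eqref{bc} and Lemma \ref{curve}(i) show that
\begin{equation}\label{psef}
K_{W/C}-\tau F\ \text{ is pseudo-effective.}
\end{equation}
We are free to blow up $W$. For a given $a$, we may thus assume that the image of $f^*f_*\omega_{W/C}^{\otimes a}\to\omega_{W/C}^{\otimes a}$ is a line bundle $\OO(M_a)$. The divisor $M_a$ is nef, since $f_*\omega_{W/C}^{\otimes a}$ is nef, and $M_a|_F$ is the moving part of $|aK_F|$.

\begin{claim}\label{c10}
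$\Vol(K_{W/C})\geq\frac{\tau}{3}\Vol(F)$. In particular $K_{W/C}$ is big.
\end{claim}
\begin{proof}
The canonical ring of $F$ is finitely generated \cite{BCHM}. So, for $a$ large and divisible, $P=\frac1aM_a$ satisfies $(P^d\cdot F)=\Vol(F)$. Put $N=\frac{1}{d+1}(dP+\tau F)$. This divisor is nef, and $K_{W/C}-N$ is pseudo-effective by \eqref{psef}. Therefore
$$\Vol(K_{W/C})\geq N^{d+1}\geq\Big(\frac{d}{d+1}\Big)^d\tau\,(P^d\cdot F)\geq\frac{\tau}{3}\Vol(F),$$
where $0^0=1$.
\end{proof}

\begin{claim}\label{c11}
If $m>1+(d+1)m_d+2b/\tau$, then $|mK_{W/C}|$ gives a birational map.
\end{claim}
\begin{proof}
Put $M=M_{m_d}$ and
$$B=(m-1)K_{W/C}-f^*K_C-(d+1)M .$$
Numerically, $B-2F$ is the sum of an effective divisor and
$$\frac{2b}{\tau}(K_{W/C}-\tau F)+\Big(m-1-(d+1)m_d-\frac{2b}{\tau}\Big)K_{W/C}.$$
So $B-2F$ is big by \eqref{psef} and Claim \ref{c10}. After a further blow-up, which adds an effective divisor to the pull-back of $B$, we may write $B-2F\equiv Q+D$. Here $Q$ is a nef and big $\bQ$-divisor, and $D\geq 0$ has simple normal crossing support.

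Let $F_1$, $F_2$ be two general fibres, and put
$$R=mK_{W/C}-\rdown{D}=K_W+(B-\rdown D)+(d+1)M .$$
Kawamata--Viehweg vanishing gives $H^1(W,R-F_1-F_2)=0$. So $H^0(W,R)$ surjects onto $H^0(R|_{F_1})\oplus H^0(R|_{F_2})$.

It remains to see that $|R|_F|$ is birational for a general fibre $F$. This is clear if $d=0$. Otherwise, let $\phi$ be the birational morphism defined by $|M|_F|$, and put $\cG=\phi_*\OO_F(K_F+(B-\rdown D)|_F)$. Kawamata--Viehweg vanishing on $F$ gives $H^i(\cG(j))=0$ for $i>0$ and $j\geq 0$. Hence $\cG(d)$ is $0$-regular, and so it is globally generated. Thus $(R-M)|_F$ has a section which is non-zero on every component of $F$. Since $|M|_F|$ is birational, so is $|R|_F|$.
\end{proof}

Theorem \ref{m3} follows.

\section{\bf The gap for canonical volumes}

\subsection{\bf Canonically polarized bases}\

Assume that $K_Y$ is ample, and choose $H=aK_Y$ base point free. Let $F$ be of general type, with $d=n-k$, and assume that $f$ is not split. As before, $\tau=c/m_d$.

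Let $X'\to Y$ be the relative canonical model of $X$, which exists by \cite{BCHM}. We may assume that $X$ dominates $X'$. Let $L$ be the pull-back of $K_{X'/Y}$ to $X$, and put $K=f^*K_Y$. Then $\Vol(X)=\Vol(K+L)$.

\begin{claim}\label{c12}
The divisor $L+(2n+1)K$ is nef. For a general curve section $C$, the divisor $L|_{X_C}-\tau F$ is pseudo-effective.
\end{claim}
\begin{proof}
Every $K_{X'}$-negative extremal ray is spanned by a curve $\Gamma$ with $(K_{X'}\cdot\Gamma)\geq-2n$, by Kawamata's bound on lengths \cite{Kaw91}. This curve is not contracted in $Y$, because $K_{X'}$ is ample over $Y$. So $K_Y$ has degree $\geq 1$ on it. The cone theorem gives the first assertion.

For the second, push \eqref{psef} forward to the normal variety $X'_C$, and pull it back to $X_C$.
\end{proof}

\begin{claim}\label{c13}
There are arbitrarily small rational numbers $\eps>0$ with the following property. On a blow-up of $X$ there is a nef $\bQ$-divisor $P$ such that $(P^d\cdot F)=\Vol(F)$ and $L+\eps K\sim_\bQ P+R$ with $R\geq 0$.
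\end{claim}
\begin{proof}
Put $a_0=1+(k+1)a$. By Facts \ref{metric}(4) and \ref{van}, the sheaf $\cF_m\otimes\OO(a_0K_Y)$ is generically generated by its global sections, for every $m$. Take $m$ large and divisible. Then $|mL+a_0K|$ restricts on $F$ to the whole moving part of $|mK_F|$. Let $mP$ be its moving part on a blow-up which resolves the base locus, and put $\eps=a_0/m$.
\end{proof}

\begin{thm}[=Theorem \ref{m4}(1)]
One has
$$\Vol(X)\geq\Big(\binom nkK_Y^k+\frac{\tau}{(2n+2)a^{k-1}}\Big)\Vol(F).$$
\end{thm}
\begin{proof}
Take $\eps$, $P$ and $R$ as in Claim \ref{c13}. Put $s=\frac{1}{2n+2}$, $K_\eps=(1-\eps)K$ and $L_\eps=L+\eps K$. For small $\eps$, the divisor $K_\eps+sL_\eps$ is nef by Claim \ref{c12}. Hence
$$N:=K_\eps+P+sR\sim_\bQ(K_\eps+sL_\eps)+(1-s)P$$
is nef, and $K+L\sim_\bQ N+(1-s)R$. The divisors $K_\eps$ and $P$ are nef and $R$ is effective. Therefore
\begin{align*}
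\Vol(X)&\geq N^n\geq\big(N\cdot(K_\eps+P)^{n-1}\big)\\
&=(K_\eps+P)^n+s\big(R\cdot(K_\eps+P)^{n-1}\big)\\
&\geq\binom nk(K_\eps^k\cdot P^d)+(K_\eps^{k-1}\cdot P^{d+1})+s\,(R\cdot K_\eps^{k-1}\cdot P^d)\\
&\geq\binom nk(K_\eps^k\cdot P^d)+s\,(L\cdot K_\eps^{k-1}\cdot P^d).
\end{align*}
Here $(K^k\cdot P^d)=K_Y^k\Vol(F)$. By Claim \ref{c12},
$$a^{k-1}(L\cdot K^{k-1}\cdot P^d)=(L\cdot P^d\cdot X_C)\geq\tau\,(P^d\cdot F)=\tau\Vol(F).$$
Now let $\eps$ tend to $0$.
\end{proof}

\subsection{\bf Generically finite morphisms}\

Finally let $Y$ be simply connected and let $f$ be generically finite. The adjoint sheaf $\cF_1$ has rank $\deg f$. By \eqref{bc} and Riemann--Roch on the curves $X_C$ and $C$,
$$\deg\cF_1=\tfrac12(K_{X/Y}\cdot f^*H^{k-1}).$$
We also have $\Hom(\cF_1|_C,\OO_C)=H^0(\OO_{X_C})=\bC$. So the trivial summand $\cU$ of $\cF_1$ has rank at most $1$. Theorem \ref{m1} gives $\deg\cF_1\geq c\,(\deg f-1)$. This is Theorem \ref{m4}(2).

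\begin{rem}
For finite $f$, the summand $\cA$ of $\cF_1$ is the Tschirnhausen bundle of the cover. Lazarsfeld \cite{Laz} showed that $\cA(-1)$ is globally generated when $Y=\bP^k$. The resulting uniform lower bound on slopes thus persists, with another constant, over every simply connected base.
\end{rem}

\end{document}
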